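\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\WFg}{\mathrm{WF}_g}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title[Optimal regularization without propagation of singularities]
{Optimal regularization on complete Riemannian manifolds without propagation of singularities}
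\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave, H\"ormann and Kunzinger showed that short-time averages of the wave
propagator of a complete Riemannian manifold embed the distributions into the
special Colombeau algebra, compatibly with restrictions, products of smooth
functions, isometries and wavefront sets. We give a short proof of this
theorem. The original argument rests on propagation of singularities. We replace
it by an induction based on one Duhamel identity for plane waves, and reduce the
remaining estimates to inequalities for functions of one real variable. No
pseudodifferential or Fourier integral calculus is used.\medskip\\
\noindent{\em Mathematics Subject Classification:} 46F30, 35A27, 35L05, 58J45.\\
{\em Keywords:} Colombeau algebras, wavefront set, wave equation, functional calculus.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a geometric way of approximating a distribution by smooth
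functions, such that its support and its wavefront set can be recovered from the
asymptotics of the approximating net. In the language of Colombeau's algebras
\cite{C,O,GKOS}, one asks for a sheaf embedding of $\D'(M)$ into the special
algebra $\G(M)$ which respects products of smooth functions, isometries and
wavefront sets. Our aim is an elementary proof that the wave equation provides one.

Embeddings defined by functions of the Laplacian were introduced by Dave
\cite{D} on closed manifolds. The theorem for complete manifolds is due to Dave,
H\"ormann and Kunzinger \cite[Th.\ 3.11]{DHK}; it is Theorem \ref{main} below.
The deep step in their proof is that regularization creates no new wavefront set.
They obtain it from the description of the singularities of waves by the
bicharacteristic flow, quoted from the theory of Fourier integral operators
\cite{Du}. The later account \cite{DHK2} derives the other properties from
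Weyl's law and a doubling construction, and refers to \cite{DHK} for this step.
One could instead invoke the theorem that functions of an elliptic operator are
pseudodifferential (\cite{S}, \cite[Ch.\ XII]{T}, \cite[Ch.\ 8]{DS}), at the
price of a symbol calculus and a parametrix construction.

Neither theory is needed. Regularization at scale $\eps$ involves times
$|s|\lesssim\eps$ and frequencies $|\xi|\lesssim1/\eps$, up to rapidly decreasing
tails. An estimate for the wave equation may therefore lose any power of
$1+|s||\xi|$. With this much room, it suffices to compare the wave equation with
the oscillator $\ddot b+|\xi|_g^2\,b=0$, in which the point of $M$ is only a
parameter. Each comparison gains a factor $|\xi|^{-1}$, and the set of points and
directions under consideration never changes. This is Proposition \ref{key}.
It replaces both the propagation theorem and the analysis of the Hamiltonian flow.
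The separate integral estimates of \cite{DHK} for moderateness, convergence,
independence of the cut-off, supports and smooth functions are all replaced by
Lemma \ref{BJ}.

Several ideas are borrowed. Combining functional calculus with finite
propagation speed goes back to \cite{CGT}, and the transfer of asymptotic
estimates from $\Sch(\R)$ to operators is used in \cite{D}. The use of oscillating test
functions is in the tradition of Lax \cite{L}. That a propagator does not move
singularities over semiclassically short times is a familiar principle (see,
e.g., \cite[Sec.\ 8.5]{CdV}), of which Proposition \ref{key} is an elementary
form. A single application of Duhamel's formula gives commutator bounds for the
present regularization in \cite{DHK2}. For the easier inclusion of wavefront
sets we follow \cite{DHK} in coupling $\eps$ to the frequency; compare
\cite{O,PSV}. The gluing argument for the sheaf morphism is the usual one
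\cite[Sec.\ 1.2]{GKOS}.

Section \ref{wavesec} lists the classical facts we use and proves the plane wave
estimate. Section \ref{embsec} contains the proof of the theorem, and Section
\ref{bundlesec} carries the argument over to vector bundles. We close this
introduction with notation.

Let $(M,g)$ be a complete Riemannian manifold of dimension $n$ without boundary,
and let $\Delta=-\operatorname{div}\grad$. Functions are identified with
distributions by the bilinear pairing $\ip{v,f}=\int_M vf\,dg$, where $dg$ is the
Riemannian density. For $K$ compact, $\D(K)$ is the Fr\'echet space of smooth
functions supported in $K$. We write $\ip{\xi}=(1+|\xi|^2)^{1/2}$. Constants implied
by $\lesssim$ may depend on the fixed data and on integer indices, but not on
$\eps$, on times or frequencies, or on the variable functions $a,b,v$.

A net $(v_\eps)$ in a locally convex space, depending smoothly on
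$\eps\in I=(0,1]$, is \emph{moderate} if each continuous seminorm of $v_\eps$ is
$O(\eps^{-p})$ for some $p$ as $\eps\to0$. It is \emph{negligible} if each is
$O(\eps^p)$ for all $p$. For open $U\subseteq M$, the algebra $\G(U)$ consists of
the classes $[(v_\eps)]$ of moderate nets in $C^\infty(U)$ modulo negligible
ones. These algebras form a sheaf \cite[Secs.\ 1.2, 3.2]{GKOS}, so their elements
have supports. Continuous linear maps act on representatives.

Wavefront sets are defined in charts. A point $(x_0,\xi_0)$, $\xi_0\neq0$, lies
outside $\WF(w)$ if $\widehat{\varphi w}$ decreases rapidly in a conic
neighborhood $\Gamma$ of $\xi_0$, for some test function $\varphi$ with
$\varphi(x_0)=1$. It lies outside $\WFg([(v_\eps)])$ if there are such
$\varphi$, $\Gamma$ and some $p\in\N_0$ with
\begin{equation}\label{wfg}
\sup_{\xi\in\Gamma}\,\ip{\xi}^l\,|\widehat{\varphi v_\eps}(\xi)|=O(\eps^{-p})
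\qquad\text{for every }l.
\end{equation}
We put $e_\xi(x)=e^{-ix\cdot\xi}$. If $dg=\gamma\,dx$ in the chart, then
$\widehat{\varphi v}(\xi)=\ip{v,ae_\xi}$ with $a=\varphi/\gamma$.

\section{The wave equation and plane waves}\label{wavesec}

For $k\in2\Z$, let $H^k$ be the completion of $\D(M)$ in the norm
$\|v\|_k=\|(1+\Delta)^{k/2}v\|_{L^2}$, and put $W(s)=\cos(s\sqrt\Delta)$.
All Sobolev indices below are even. We use three classical facts about $\Delta$.

\begin{enumerate}[(F1)]
\item All powers of $\Delta$ are essentially self-adjoint on $\D(M)$
\cite{Ch}. Thus $H^k\subseteq\D'(M)$, the spaces $H^k$ and $H^{-k}$ are dual, and
the spectral theorem gives
\begin{equation}\label{spec}
\|m(\sqrt\Delta)v\|_{k+l}\le
\sup_{\lambda\in\R}\,\ip{\lambda}^l|m(\lambda)|\;\|v\|_k\qquad(k,l\in2\Z).
\end{equation}
\item There are continuous inclusions
$H^k_{\rm comp}(M)\subseteq H^k\subseteq H^k_{\rm loc}(M)$, by interior elliptic
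regularity and duality. In particular every $w\in\E'(M)$ lies in some $H^{-N}$,
$N\ge0$, and $\bigcap_kH^k$ embeds continuously in $C^\infty(M)$.
\item For $f\in\D(M)$, the support of $W(s)f$ lies within distance $|s|$ of
$\supp f$ \cite{Ch,CGT}. By duality the same holds for $f\in\E'(M)$. Since $M$ is
complete, the set of points within this distance is compact.
\end{enumerate}

Fix a compact subset $K$ of a chart. Peetre's inequality
$\ip{\eta-\xi}^{-k}\lesssim\ip{\xi}^{-k}\ip{\eta}^{|k|}$ and (F2) give
$\|ae_\xi\|_{-k}\lesssim\ip{\xi}^{-k}\|a\|_{C^{|k|}}$ for $a\in\D(K)$. Hence
\begin{equation}\label{test}
|\ip{v,ae_\xi}|\lesssim\ip{\xi}^{-k}\,\|v\|_k\,\|a\|_{C^{|k|}}
\qquad(v\in H^k,\ a\in\D(K)).
\end{equation}
Away from the wavefront set this improves as follows.

\begin{prop}\label{key}
Let $w\in H^{-N}$, $N\ge0$, and let $\Gamma$ be a closed cone in $\R^n\setminus0$
with $(K\times\Gamma)\cap\WF(w)=\emptyset$. For each $j\in\N_0$ there is
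$r\in\N_0$ such that
\begin{equation}\label{keyest}
|\ip{W(s)w,ae_\xi}|\lesssim|\xi|^{N-j}\,(1+|s||\xi|)^r\,\|a\|_{C^r}
\end{equation}
for all $s\in\R$, $a\in\D(K)$ and $\xi\in\Gamma$ with $|\xi|\ge1$.
\end{prop}

\begin{proof}
For fixed $a\in\D(K)$, the function $\ip{w,ae_\xi}$ decreases rapidly in $\Gamma$.
Indeed, the directions in which the Fourier transform of a compactly supported
distribution fails to decrease rapidly are exactly those occurring in its
wavefront set \cite[Prop.\ 8.1.3]{H}. The Banach--Steinhaus theorem in $\D(K)$
now gives \eqref{keyest} at $s=0$, for every $j$.

Put $\omega(x)=|\xi|_{g(x)}$ and $\psi(x)=x\cdot\xi$. By the product rule,
\[
\Delta(be_\xi)=(\omega^2b+Lb)e_\xi,\qquad
Lb=\Delta b+2i\,g(\grad\psi,\grad b)-i(\Delta\psi)b.
\]
Thus $L$ maps $\D(K)$ to itself, and $\|Lb\|_{C^r}\lesssim|\xi|\,\|b\|_{C^{r+2}}$.
Let $u(t)=W(t)w$ and $b_t=\omega^{-1}\sin(t\omega)\,a\in\D(K)$, so that
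\[
\ddot u=-\Delta u,\quad u(0)=w,\quad\dot u(0)=0,\qquad\qquad
\ddot b=-\omega^2b,\quad b_0=0,\quad\dot b_0=a.
\]
These equations give
\[
\frac d{dt}\Big(\ip{\dot u(t),b_{s-t}e_\xi}+\ip{u(t),\dot b_{s-t}e_\xi}\Big)
=-\ip{u(t),(Lb_{s-t})e_\xi},
\]
and integration from $0$ to $s$ yields
\begin{equation}\label{duhamel}
\ip{u(s),ae_\xi}=\ip{w,\dot b_se_\xi}-\int_0^s\ip{u(t),(Lb_{s-t})e_\xi}\,dt.
\end{equation}
Write $\sigma=1+|s||\xi|$. All $x$-derivatives of $\omega/|\xi|$ and of its
reciprocal are bounded on $K$, uniformly in $\xi$. So for $|t|\le|s|$,
\[
\|\dot b_t\|_{C^r}\lesssim\sigma^r\|a\|_{C^r},\qquad
\|Lb_t\|_{C^r}\lesssim\sigma^{r+2}\|a\|_{C^{r+2}};
\]
in the second bound, the factor $\omega^{-1}$ in $b_t$ cancels the factor $|\xi|$
from $L$.

We now induct on $j$. The case $j=0$ follows from \eqref{test}, since
$\|u(s)\|_{-N}\le\|w\|_{-N}$. Suppose \eqref{keyest} holds for $j$, and increase
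$r$ so that at $s=0$ it also holds for $j+1$. Applying these two estimates to the
right side of \eqref{duhamel}, we find
\[
|\ip{u(s),ae_\xi}|\lesssim|\xi|^{N-j-1}\sigma^r\|a\|_{C^r}
+|s|\,|\xi|^{N-j}\sigma^{2r+2}\|a\|_{C^{r+2}}.
\]
As $|s|\le\sigma/|\xi|$, this is \eqref{keyest} for $j+1$, with $2r+3$ in place
of $r$.
\end{proof}

\section{The embedding}\label{embsec}

The properties to be verified are those of \cite[Def.\ 3.1]{DHK}.

\begin{definition}\label{optimal}
Let $T_\eps$, $\eps\in I$, be properly supported operators with smooth kernels.
They form an \emph{optimal regularization process} if, for all $w\in\E'(M)$ and
$f\in\D(M)$:
\begin{enumerate}[(A)]
\item $(T_\eps w)$ is moderate, and so has a class $\iota_T(w)\in\G(M)$;
\item $T_\eps w\to w$ in $\D'(M)$ as $\eps\to0$;
\item $\supp\iota_T(w)=\supp w$;
\item $(T_\eps f-f)$ is negligible;
\item $\WFg(\iota_T(w))=\WF(w)$.
\end{enumerate}
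\end{definition}

Let $F\in\Sch(\R)$ and $\phi\in\D(\R)$ be even and equal to $1$ near $0$, with
$\supp\phi\subseteq[-2c,2c]$. The operators studied in \cite{DHK} are
\begin{equation}\label{Tdef}
T_\eps=\int_\R\kappa_\eps(s)\,W(s)\,ds,\qquad
\kappa_\eps(s)=\frac1{2\pi\eps}\,\phi(s)\,\hat F(s/\eps).
\end{equation}
Since $\kappa_\eps$ is even, $T_\eps=\hat\kappa_\eps(\sqrt\Delta)$. We begin with
inequalities of Bernstein and Jackson type.

\begin{lem}\label{BJ}
Between any two of the spaces $H^k$, the operator $T_\eps-F(\eps\sqrt\Delta)$ has
norm $O(\eps^p)$ for all $p$. Moreover, for $k,l\in2\Z$ with $l\ge0$,
\begin{equation}\label{bj}
\|T_\eps v\|_{k+l}\lesssim\eps^{-l}\|v\|_k,\qquad
\|T_\eps v-v\|_k\lesssim\eps^l\|v\|_{k+l}.
\end{equation}
\end{lem}

\begin{proof}
The function $F(\eps\lambda)-\hat\kappa_\eps(\lambda)$ is the Fourier transform of
$(2\pi\eps)^{-1}(1-\phi(s))\hat F(s/\eps)$. This net is negligible in $\Sch(\R)$,
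because $\hat F\in\Sch(\R)$ and $1-\phi$ vanishes near $0$. So the first claim
follows from \eqref{spec}. The others then follow from \eqref{spec} and the bounds
$|F(\eps\lambda)|\lesssim\ip{\eps\lambda}^{-l}\le\eps^{-l}\ip{\lambda}^{-l}$ and
$|F(\eps\lambda)-1|\lesssim|\eps\lambda|^l$.
\end{proof}

\begin{prop}\label{AD}
The operators \eqref{Tdef} are properly supported, have smooth kernels, and
satisfy {\rm(A)--(D)}.
\end{prop}

\begin{proof}
The map $y\mapsto\delta_y$ is $C^r$ into $H^{-l}$ for $l$ large, by (F2). So the
kernel $\ip{T_\eps\delta_y,\delta_x}$ is smooth by \eqref{bj}. By (F3) it is
supported in the proper set $\{\operatorname{dist}(x,y)\le2c\}$.

The map $\eps\mapsto\hat\kappa_\eps$ is smooth into $\Sch(\R)$, so
$\eps\mapsto T_\eps w$ is smooth into $C^\infty(M)$ by \eqref{spec} and (F2).
The first inequality in \eqref{bj} now gives (A), and the second gives (B) and (D).

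By Lemma \ref{BJ}, $\iota_T(w)$ does not depend on $\phi$. If an open set $V$ has
distance greater than $\delta>0$ from $\supp w$, we may therefore take $\phi$ supported
in $[-\delta,\delta]$. Then $T_\eps w=0$ on $V$ by (F3). Conversely, if
$\iota_T(w)$ vanishes on an open set, then $w$ vanishes there by (B). This proves (C).
\end{proof}

In particular $T_\eps$ acts continuously on $\D(M)$, $\E'(M)$ and $\D'(M)$.
Both invariance properties come from the next statement. Its proof is the
classical device of exchanging two time variables, as in \'Asgeirsson's mean
value theorem.

\begin{prop}\label{comm}
Let $\Psi:\D(M)\to C^\infty(M)$ be continuous and linear, with
$\Psi\Delta=\Delta\Psi$. Then $\Psi T_\eps=T_\eps\Psi$ on $\D(M)$. The identity
persists on $\E'(M)$, or on $\D'(M)$, if $\Psi$ extends to a continuous map from
that space to $\D'(M)$.
\end{prop}

\begin{proof}
Let $f,h\in\D(M)$. By (F1)--(F3), $s\mapsto W(s)f$ is smooth with values in
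$\D(M)$, and likewise for $h$. The smooth function
$\beta(s,t)=\ip{\Psi W(s)f,W(t)h}$ satisfies $\partial_s^2\beta=\partial_t^2\beta$
and is even in each variable. By d'Alembert's formula,
$\beta(0,s)=\frac12(\beta(s,0)+\beta(-s,0))=\beta(s,0)$. Integrating against
$\kappa_\eps$ gives $\ip{\Psi f,T_\eps h}=\ip{\Psi T_\eps f,h}$, and $T_\eps$ is its
own transpose. The last assertion follows by density.
\end{proof}

It remains to prove (E).

\begin{theo}\label{wf}
If $w\in\E'(M)$, then $\WFg(\iota_T(w))=\WF(w)$.
\end{theo}

\begin{proof}
Choose $N\ge0$ with $w\in H^{-N}$, and work in any chart. Suppose
$(x_0,\xi_0)\notin\WF(w)$. Take a compact neighborhood $K$ of $x_0$ and a closed
conic neighborhood $\Gamma$ of $\xi_0$ as in Proposition \ref{key}. Fix
$\varphi\in\D(K)$ with $\varphi(x_0)=1$. Given $j$, let $r$ be as in
\eqref{keyest}; we may assume $r$ is even. Let $\xi\in\Gamma$, $|\xi|\ge1$.
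Integrating \eqref{keyest} against $|\kappa_\eps|$ and substituting $s=\eps t$,
we get
\[
|\widehat{\varphi T_\eps w}(\xi)|
\lesssim|\xi|^{N-j}\int_\R|\hat F(t)|\,(1+\eps|t||\xi|)^r\,dt
\lesssim|\xi|^{N-j}(1+\eps|\xi|)^r.
\]
On the other hand, \eqref{test} and \eqref{bj} give
\[
|\widehat{\varphi T_\eps w}(\xi)|\lesssim|\xi|^{-r}\|T_\eps w\|_r
\lesssim|\xi|^N(\eps|\xi|)^{-r-N}.
\]
Use the first bound if $\eps|\xi|\le1$, and the geometric mean of the two if
$\eps|\xi|\ge1$. In both cases
$|\widehat{\varphi T_\eps w}(\xi)|\lesssim|\xi|^{N-j/2}$. For $|\xi|\le1$ we have
$|\widehat{\varphi T_\eps w}(\xi)|\lesssim\|T_\eps w\|_{-N}\lesssim1$. Since $j$
is arbitrary, $T_\eps w$ satisfies \eqref{wfg} with $p=0$.

Conversely, suppose $T_\eps w$ satisfies \eqref{wfg} for some $\varphi$, $\Gamma$
and $p$. By \eqref{bj}, $\|w-T_\eps w\|_{-N-2}\lesssim\eps^2$. Together with
\eqref{test} this shows, for each $l$ and all sufficiently small $\eps$, that
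\[
|\widehat{\varphi w}(\xi)|\lesssim\eps^2|\xi|^{N+2}+\eps^{-p}|\xi|^{-l}
\qquad(\xi\in\Gamma,\ |\xi|\ge1).
\]
Given $j\ge1$, take $l=(p+2)j$ and $\eps=|\xi|^{-j}$. Then
$|\widehat{\varphi w}(\xi)|\lesssim|\xi|^{N+2-2j}$ for large $\xi\in\Gamma$. So
$\widehat{\varphi w}$ decreases rapidly in $\Gamma$.
\end{proof}

We can now assemble the theorem of Dave, H\"ormann and Kunzinger.

\begin{theo}\label{main}
The operators \eqref{Tdef} form an optimal regularization process. The map
\[
\iota_T:\D'(M)\to\G(M),\qquad\iota_T(w)=[(T_\eps w)],
\]
is the map on global sections of an injective sheaf morphism, which preserves
supports and wavefront sets. It sends each $f\in C^\infty(M)$ to the class of the
constant net $(f)$, so that $C^\infty(M)$ becomes a subalgebra of $\G(M)$. It
commutes with pull-back by isometries and with every pseudodifferential operator
that commutes with $\Delta$.
\end{theo}

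As usual, a pseudodifferential operator that is not properly supported is applied
only to compactly supported distributions, and to nets supported in a fixed
compact set.

\begin{proof}
The first assertion is Proposition \ref{AD} together with Theorem \ref{wf}.

Let $U\subseteq M$ be open and $w\in\D'(U)$. For each open $V\Subset U$, choose
$\chi\in\D(U)$ equal to $1$ on $V$ and consider $\iota_T(\chi w)|_V$. By (C), two
compactly supported distributions that agree on an open set have images that
agree there. So these local elements do not depend on $\chi$, they match on
overlaps, and they glue to an element $\iota_U(w)\in\G(U)$. By construction the
maps $\iota_U$ are linear and commute with restrictions.

On $V$, the pair $w$, $\iota_U(w)$ coincides with the pair $\chi w$,
$\iota_T(\chi w)$. Hence (C) and (E) show that $\iota_U$ preserves supports and
wavefront sets; in particular it is injective. Likewise (D) shows that
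$\iota_U(f)=[(f)]$ for smooth $f$. When $U=M$, we can take $\chi=1$ near the
closed $2c$-neighborhood of $\overline V$. Then $T_\eps w=T_\eps(\chi w)$ on $V$,
so $(T_\eps w)$ is moderate and represents $\iota_M(w)$.

Finally, Proposition \ref{comm} applies on $\D'(M)$ to pull-back by an isometry
and to properly supported pseudodifferential operators commuting with $\Delta$.
It applies on $\E'(M)$ to those that are not properly supported. In each case
$\Psi T_\eps w=T_\eps\Psi w$ for all $\eps$, so $\Psi\iota_T(w)=\iota_T(\Psi w)$.
\end{proof}

\begin{remark}
Proposition \ref{key} is much weaker than propagation of singularities. At a fixed
time $s\neq0$ it gives no decay, because $r$ grows faster than $j$. The proof of
Theorem \ref{wf} needs no control of $r$ at all, since the rapid decrease of
$\hat F$ and of $F$ absorbs every power.
\end{remark}

\section{Sections of a vector bundle}\label{bundlesec}

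Since the argument follows no bicharacteristics, it also applies to systems, with
no condition on the multiplicities of their characteristics. Let $E\to M$ be a
Hermitian vector bundle. Let $D$ be a symmetric elliptic first order differential
operator on $E$ whose principal symbol has norm at most $c_D|\xi|_g$ for some
constant $c_D$. These are the admissible operators of \cite[Sec.\ 4]{DHK}. The
wavefront set of a section is the union of those of its components in a local
orthonormal frame.

\begin{theo}
The operators $T_\eps=\int_\R\kappa_\eps(s)e^{isD}\,ds$ satisfy Definition
\ref{optimal} for sections of $E$. They induce an injective sheaf morphism from
distributional to generalized sections, which preserves supports and wavefront
sets and is the constant embedding on smooth sections. For compactly supported
$w$, the nets $(T_\eps w)$ and $(F(\eps D)w)$ define the same class.
\end{theo}

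\begin{proof}
By \cite{Ch} and ellipticity, (F1)--(F3) hold with $D$, $D^2$ and $e^{isD}$ in
place of $\sqrt\Delta$, $\Delta$ and $W(s)$, and with propagation speed at most
$c_D$. The proofs of Lemma \ref{BJ}, Proposition \ref{AD} and Theorem \ref{wf},
and the gluing in Theorem \ref{main}, therefore carry over once we have the
analogue of Proposition \ref{key}.

Let $(\cdot\,,\cdot)$ be the $L^2$ product, antilinear in the second argument. In
a chart with an orthonormal frame, $D(b\bar e_\xi)=(Bb+Db)\bar e_\xi$, where
$B=B(x,\xi)$ is a Hermitian matrix that is linear in $\xi$. Put $u(t)=e^{itD}w$
and $b_t=e^{-itB}a$. Differentiating $(u(t),b_{s-t}\bar e_\xi)$ in $t$, we obtain
the counterpart of \eqref{duhamel}:
\[
(u(s),a\bar e_\xi)=(w,b_s\bar e_\xi)+i\int_0^s(u(t),(Db_{s-t})\bar e_\xi)\,dt.
\]
The matrices $e^{-itB}$ are unitary, and
\[
\partial_{x_\nu}e^{-itB}
=-i\int_0^te^{-i(t-\tau)B}(\partial_{x_\nu}B)\,e^{-i\tau B}\,d\tau.
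\]
Induction on $r$ gives $\|b_t\|_{C^r}\lesssim\sigma^r\|a\|_{C^r}$ for
$|t|\le|s|$, where $\sigma=1+|s||\xi|$. Hence also
$\|Db_t\|_{C^r}\lesssim\sigma^{r+1}\|a\|_{C^{r+1}}$. The induction on $j$ in the
proof of Proposition \ref{key} now gives \eqref{keyest} for
$(e^{isD}w,a\bar e_\xi)$.
\end{proof}

\end{document}
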